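# A short proof of $L^2$ decay for the planar co-rotation FENE model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Yin proved that the velocity in the two-dimensional co-rotation FENE dumbbell model is $O(t^{-1/2})$ in $L^2$, for data of any size. We give a short, self-contained proof. One monotone quantity bounds the low frequencies of the velocity for all time, and Nash's argument then gives the rate. The proof needs no preliminary decay estimate, small-data step, bootstrap or Littlewood–Paley theory. It also weakens the hypotheses and gives explicit constants.

## 1. Introduction

Let $B$ be the unit disc and fix $k>0$. Put

$$\mathcal U(R)=-k\log(1-|R|^2),\qquad \psi_\infty(R)=\tfrac{k+1}{\pi}(1-|R|^2)^k,\qquad d\mu=\psi_\infty\,dR,$$

so that $\mu$ is a probability measure on $B$. For $x\in\mathbb R^2$ and $R\in B$, the co-rotation FENE model is

$$
\begin{aligned}
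&\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
&\partial_t\psi+u\cdot\nabla\psi=\operatorname{div}_R\Big(-\sigma R\,\psi+\psi_\infty\nabla_R\frac{\psi}{\psi_\infty}\Big),\\
&\sigma=\tfrac12(\nabla u-\nabla u^{T}),\qquad \tau=\int_B R\otimes\nabla_R\mathcal U\;\psi\,dR,
\end{aligned}\tag{1}
$$

with no flux through $\partial B$.

Write $\psi=\psi_\infty(1+g)$. The symbol $\|\cdot\|$ denotes the norm of $L^2(dx)$ or of $L^2(dx\,d\mu)$. In particular,

$$\|g\|^2=\iint\frac{|\psi-\psi_\infty|^2}{\psi_\infty}\,dx\,dR .$$

A *weak solution* is a distributional solution in the energy class: locally in time, $u,g\in L^\infty_tL^2$ and $\nabla u,\nabla_Rg\in L^2_tL^2$. The appendix gives the precise formulation. For existence, see [8, 13].

We measure low frequencies by

$$[v]=\sup_{r>0}\ \frac1r\,\|\hat v\|_{L^2(|\xi|\le r)},$$

where $\hat v$ is the unitary Fourier transform. This is a form of the $\dot B^{-1}_{2,\infty}$ norm, but we use only its definition. Since $|\hat v|\le\|v\|_{L^1}/2\pi$ and $2\sqrt\pi>3$,

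$$[v]\le\tfrac13\|v\|_{L^1}.\tag{2}$$

**Theorem.** *Let $(u,\psi)$ be a weak solution of (1) with*

$$u_0\in L^2,\qquad [u_0]<\infty,\qquad \|g_0\|<\infty,\qquad \int_B\psi_0\,dR=1\ \text{ for a.e. }x.$$

*Set*

$$\kappa=2\sqrt{k+1},\qquad y_0=\big(\|u_0\|^2+\|g_0\|^2\big)^{1/2},\qquad K=3\big([u_0]+\kappa\|g_0\|\big)e^{2y_0}.$$

*Then, for all $t\ge0$,*

$$\|g(t)\|\le e^{-t/\kappa^2}\|g_0\|,\qquad \|u(t)\|\le\frac{\max(y_0,K)}{\sqrt{1+t}} .$$

By (2), the theorem applies whenever $u_0\in L^1\cap L^2$.

### Previous results

In dimension $d$, Schonbek [13] obtained the rate $(1+t)^{-d/4+1/2}$ and conjectured $(1+t)^{-d/4}$. Luo and Yin [10] proved the conjecture for $d\ge3$. They also proved the exponential decay of $g$, and logarithmic decay of $u$ for $d=2$.

They settled the planar case in [11, Theorem 3.2]. That theorem gives the two estimates above, with unspecified constants, under the hypotheses

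$$u_0\in L^2\cap\dot B^0_{1,1},\qquad g_0\in L^2(dx\,d\mu)\cap L^1_x(L^p(\mu))\ \text{ with } pk>1,\qquad \int_B\psi_0\,dR=1 .$$

Their Theorem 3.1 treats $u_0\in L^1\cap L^2$ with $y_0$ small. Since $\dot B^0_{1,1}\subset L^1$, our theorem contains both results.

Besides the energy identities and two weighted inequalities of Masmoudi [9], the proof in [11] has five stages:

1. an $L^3_tL^2_x$ estimate for small data, by heat kernel bounds and the weak Young inequality;
2. two rounds of Fourier splitting, which give the small-data theorem;
3. propagation of the $L^1_x(L^p(\mu))$ norm of $g$;
4. a Littlewood–Paley estimate for $u$ in $\dot B^0_{1,1}$;
5. a restart at a late time, when the logarithmic decay theorem of [10] has made the solution small.

For the planar Navier–Stokes equations, the rate is classical (Wiegner [15]; see also Zhang [16]). There are also recent proofs that avoid Fourier splitting. Brandolese, Pageard and Perusato [2] absorb the nonlinear term at late times, starting from $\|u\|\to0$ and $\|\nabla u\|=o(t^{-1/2})$. Liu [7] propagates negative Besov norms, with a factor $\exp(C\|u_0\|^4)$, using paraproducts and Chemin–Lerner spaces. The theorems with forcing in [2, 15] assume a force in $L^1_tL^2_x$. They do not apply directly to (1), where $\operatorname{div}\tau$ is only known to lie in $H^{-1}$.

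### What is new

We follow Nash's scheme [12], in which a uniform low-frequency bound turns an energy inequality into a decay rate. Its use with negative-order norms is well established; see [3, 5]. For large planar data, the difficulty is the uniform bound.

The new step is the one-line inequality (10) below. It shows that *the same Nash inequality that gives the rate also gives the uniform bound*. This replaces all five stages above. I have not found this step in the literature.

As by-products, the $L^1_x(L^p(\mu))$ hypothesis disappears and the constants are explicit. The remaining condition $[u_0]<\infty$ is also necessary (Section 4). No result from [9, 10, 11] is used.

## 2. Preliminaries

The facts in this section are standard (compare [1, 9]), and we include their proofs. Matrices carry the Euclidean norm. Let

$$V=\{f\in H^1_{\rm loc}(B): f,\nabla_Rf\in L^2(\mu)\}.$$

**Lemma.** *If $f\in V$ and $\int f\,d\mu=0$, then*

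$$\|f\|_{L^2(\mu)}\le\kappa\|\nabla_Rf\|_{L^2(\mu)},\qquad \Big|\int R\otimes\nabla_R\mathcal U\,f\,d\mu\Big|\le\|\nabla_Rf\|_{L^2(\mu)} .$$

*Proof.* By density (see A.1), we may take $f\in C^\infty(\bar B)$.

For $a,b\in B$ and $0\le\theta\le1$, let $c=\theta a+(1-\theta)b$. Since $|c|\le\max(|a|,|b|)$, we have $\psi_\infty(a)\psi_\infty(b)\le\psi_\infty(0)\psi_\infty(c)$. Also $|f(a)-f(b)|^2\le4\int_0^1|\nabla_R f(c)|^2d\theta$. Use the symmetry in $a,b$ to restrict to $\theta\ge\frac12$, and then change variables from $a$ to $c$:

$$
\begin{aligned}
\int f^2d\mu&=\frac12\iint|f(a)-f(b)|^2\,d\mu(a)\,d\mu(b)\\
&\le4\psi_\infty(0)\int_{1/2}^1\iint(|\nabla_R f|^2\psi_\infty)(c)\,da\,db\,d\theta\\
&\le4\pi\psi_\infty(0)\int_{1/2}^1\frac{d\theta}{\theta^2}\int|\nabla_R f|^2d\mu=\kappa^2\int|\nabla_R f|^2d\mu .
\end{aligned}
$$

Next, $\psi_\infty\nabla_R\mathcal U=-\nabla_R\psi_\infty$ is integrable and $\psi_\infty$ vanishes on $\partial B$. Integration by parts gives, for any Lipschitz function $f$,

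$$\int R\otimes\nabla_R\mathcal U\,f\,d\mu=\int\big(f\,I+R\otimes\nabla_Rf\big)\,d\mu .\tag{3}$$

When $f$ has mean zero, the second inequality follows because $|R|\le1$. ∎

Since $\sigma$ is antisymmetric, $\sigma R\cdot\nabla_R$ is a multiple of the angular derivative. As $\psi_\infty$ is radial,

$$\int\sigma R\cdot\nabla_Rf\,d\mu=0,\tag{4}$$

and the equation for $\psi$ becomes

$$\partial_tg+u\cdot\nabla g+\sigma R\cdot\nabla_Rg=\psi_\infty^{-1}\operatorname{div}_R(\psi_\infty\nabla_Rg).$$

The mean $\int g\,d\mu$ is transported by $u$, so it stays zero. By (3) with $f=1$, the tensor $S=\tau-I$ equals $\int R\otimes\nabla_R\mathcal U\,g\,d\mu$. The lemma therefore gives

$$\|g\|\le\kappa\|\nabla_Rg\|,\qquad \|S\|\le\|\nabla_Rg\| .\tag{5}$$

Testing the two equations with $g$ and $u$ gives the energy identities

$$\frac12\frac d{dt}\|g\|^2+\|\nabla_Rg\|^2=0,\qquad \frac12\frac d{dt}\|u\|^2+\|\nabla u\|^2=-\int S:\nabla u\,dx .\tag{6}$$

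In [11], these computations are made for smooth solutions and extended by an appeal to density. Our appendix verifies them for every weak solution.

## 3. Proof of the theorem

Put

$$y=\big(\|u\|^2+\|g\|^2\big)^{1/2},\qquad z=\big(\|\nabla u\|^2+\|\nabla_Rg\|^2\big)^{1/2}.$$

By (5), $|\int S:\nabla u\,dx|\le z^2/2$. Adding the identities (6) gives

$$(y^2)'\le-z^2 .\tag{7}$$

Both $y$ and $\|g\|$ are nonincreasing, so each stays zero once it vanishes. We divide by them only on the intervals where they are positive. There they are locally absolutely continuous. We may assume $y_0>0$.

**Step 1: the polymer.** By (6) and (5),

$$-\frac d{dt}\|g\|=\frac{\|\nabla_Rg\|^2}{\|g\|}\ge\frac{\|\nabla_Rg\|}{\kappa}\ge\frac{\|g\|}{\kappa^2}.$$

This proves $\|g(t)\|\le e^{-t/\kappa^2}\|g_0\|$. Integrating the first inequality also gives

$$\int_0^\infty\|S\|\,dt\le\int_0^\infty\|\nabla_Rg\|\,dt\le\kappa\|g_0\| .\tag{8}$$

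**Step 2: Nash's inequality.** Define

$$M(t)=3\big([u_0]+\kappa\|g_0\|\big)+\int_0^t yz\,ds>0 .$$

The symbols of the heat semigroup and of the Leray projection have norm at most one. Duhamel's formula therefore gives

$$|\hat u(t,\xi)|\le|\hat u_0(\xi)|+\int_0^t\Big(|\xi|\,|\hat S(s,\xi)|+|\widehat{u\cdot\nabla u}(s,\xi)|\Big)ds .$$

Take the $L^2$ norm over $|\xi|\le r$ and divide by $r$. By (2), (8) and $\|u\cdot\nabla u\|_{L^1}\le yz$, we get

$$[u(t)]\le[u_0]+\int_0^t\|S\|\,ds+\frac13\int_0^t yz\,ds\le\frac{M(t)}3 .$$

By Plancherel's theorem, $\|u\|^2\le r^2[u]^2+r^{-2}\|\nabla u\|^2$ for every $r>0$. Optimizing in $r$ gives

$$\|u\|^2\le2[u]\,\|\nabla u\|\le\tfrac23Mz .$$

By (5), we also have $\|g\|^2\le\kappa\|g_0\|\,\|\nabla_Rg\|\le\frac13Mz$. Hence

$$y^2\le Mz .\tag{9}$$

**Step 3: two uses of (9).** First, (9) and (7) give

$$\boxed{\ \frac{M'}{M}=\frac{yz}{M}\le\frac{z^2}{y}\le-2y' .\ }\tag{10}$$

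Thus $Me^{2y}$ is nonincreasing, and $M(t)\le M(0)e^{2y_0}=K$. Second, the same two inequalities give

$$\Big(\frac1{y^2}\Big)'\ge\frac{z^2}{y^4}\ge\frac1{M^2}\ge\frac1{K^2}.$$

Integrating, we conclude that

$$\|u(t)\|^2\le y(t)^2\le\frac1{y_0^{-2}+K^{-2}t}\le\frac{\max(y_0,K)^2}{1+t}. \qquad ∎$$

## 4. The condition on $u_0$ is necessary

The following converse is not needed above. For the Navier–Stokes equations, results of this kind are due to Skalák [14].

**Proposition.** *Assume the hypotheses of the theorem other than $[u_0]<\infty$. If $\|u(t)\|\le C(1+t)^{-1/2}$ for all $t\ge0$, then $[u_0]<\infty$.*

*Proof.* The proof of (8) did not use $[u_0]$. Apply Duhamel's formula at time $t=r^{-2}$, writing $u\cdot\nabla u=\operatorname{div}(u\otimes u)$. Since $e^{-t|\xi|^2}\ge e^{-1}$ for $|\xi|\le r$, (2) and (8) give

$$e^{-1}\|\hat u_0\|_{L^2(|\xi|\le r)}\le\|u(t)\|+r\kappa\|g_0\|+\frac{r^2}3\int_0^t\|u\|^2ds\le r\big(C+\kappa\|g_0\|+C^2\big).$$

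The last step uses $\log(1+r^{-2})\le2/r$. ∎

## Appendix. Justification for weak solutions

This appendix contains only routine regularization, and is not needed for smooth solutions.

**A.1. Density.** Since $\psi_\infty$ is radially decreasing, the dilations $f\mapsto f(\theta\,\cdot)$ with $\frac12\le\theta<1$ are uniformly bounded on $L^2(\mu)$. As $\theta\to1$, they tend to the identity on $C_c(B)$, and hence on $L^2(\mu)$. So $f(\theta\,\cdot)\to f$ in $V$ for every $f\in V$. Each dilate is $H^1$ near $\bar B$ and can be mollified. Thus $C^\infty(\bar B)$ is dense in $V$.

For smooth $f$, apply (3) to $|f|$ and take the trace. Since $R\cdot\nabla_R\mathcal U=|R\otimes\nabla_R\mathcal U|$, this gives

$$\int|R\otimes\nabla_R\mathcal U|\,|f|\,d\mu\le2\|f\|_{L^2(\mu)}+\|\nabla_Rf\|_{L^2(\mu)} .$$

So the stress integral converges absolutely on $V$ and is continuous there. The lemma, (3) and (4) therefore extend to $V$.

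**A.2. Weak formulation.** We require $u$ and $g$ to lie in the energy class, to be weakly continuous in time in $L^2$, and to take the given initial values. The velocity is divergence free and satisfies the momentum equation against divergence-free test fields. For every $\phi\in C_c^\infty(\mathbb R^2\times\bar B)$,

$$\frac d{dt}\iint g\phi=\iint\big(g\,u\cdot\nabla\phi+g\,\sigma R\cdot\nabla_R\phi-\nabla_Rg\cdot\nabla_R\phi\big)\tag{11}$$

in the sense of distributions in $t$. Here and below, double integrals are taken against $dx\,d\mu$, and time is restricted to a bounded interval. No energy inequality is assumed.

**A.3. The identity for $g$.** We use the regularization method of DiPerna and Lions [4]. Let $\rho_\varepsilon$ be a standard mollifier in $x$. Set $g_\varepsilon=\rho_\varepsilon*g$ and $W=L^2(\mathbb R^2;V)$.

The products $gu$ and $g\sigma R$ lie in $L^2_tL^1_xL^2_\mu$. By (11) and Young's convolution inequality, $g_\varepsilon\in L^2_tW$ and $\partial_tg_\varepsilon\in L^2_tW'$. By (4), $g_\varepsilon$ solves the equation for $g$ with the source term

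$$r_\varepsilon=\big(u\cdot\nabla g_\varepsilon-\rho_\varepsilon*\operatorname{div}(ug)\big)+\big(\sigma R\cdot\nabla_Rg_\varepsilon-\rho_\varepsilon*(\sigma R\cdot\nabla_Rg)\big).$$

We claim that $r_\varepsilon\to0$ in $L^1(dt\,dx\,d\mu)$. Both terms in the second bracket tend to $\sigma R\cdot\nabla_Rg$ in $L^1$, because $\sigma$ and $\nabla_Rg$ are square integrable. For fixed $(t,R)$, the first bracket equals

$$\int\nabla\rho_\varepsilon(a)\cdot\big(u(x)-u(x-a)\big)\,g(x-a)\,da .$$

Its $L^1_x$ norm is at most $C\|\nabla u\|\,\|g\|_{L^2_x}$, uniformly in $\varepsilon$. It tends to zero in $L^1_x$ when $g\in H^1_x$, and so by density when $g\in L^2_x$. Dominated convergence in $(t,R)$ proves the claim.

Let $\beta_n(s)=n\sqrt{n^2+s^2}-n^2$. Then $|\beta_n'(s)|\le\min(n,|s|)$. As $n\to\infty$, we have $0\le\beta_n''\uparrow1$ and $\beta_n(s)\uparrow s^2/2$.

Test the equation for $g_\varepsilon$ with $\beta_n'(g_\varepsilon)\in L^2_tW$. The two transport terms vanish, by $\operatorname{div}u=0$ and (4). This leaves

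$$\iint\beta_n(g_\varepsilon(t))+\int_0^t\!\!\iint\beta_n''(g_\varepsilon)|\nabla_Rg_\varepsilon|^2=\iint\beta_n(g_\varepsilon(0))+\int_0^t\!\!\iint r_\varepsilon\,\beta_n'(g_\varepsilon).$$

Let $\varepsilon\to0$, and then let $n\to\infty$ using monotone convergence. We obtain

$$\tfrac12\|g(t)\|^2+\int_0^t\|\nabla_Rg\|^2ds=\tfrac12\|g_0\|^2\qquad\text{for every }t\ge0 .$$

This is the first identity in (6).

**A.4. The mean.** Let $m=\int g\,d\mu$, viewed as a function of $(t,x,R)$. Apply (11) with $\int\phi\,d\mu$ in place of $\phi$, and use (4). This shows that $m$ also solves the linear equation (11), with $m(0)=0$. The argument of A.3 used only that equation and the energy class, so it applies to $m$ and gives $m=0$. Hence (5) holds for a.e. $t$.

**A.5. The velocity.** By (5), $S\in L^2_tL^2_x$. By Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|\,\|\nabla u\|$ [6], also $u\otimes u\in L^2_tL^2_x$. With $\mathbb P$ the Leray projection, it follows that

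$$\partial_tu=\Delta u+\mathbb P\operatorname{div}(S-u\otimes u)\quad\text{in }L^2_tH^{-1}.$$

Testing with $u\in L^2_tH^1$ gives the second identity in (6). Taking the Fourier transform gives the Duhamel formula used in Sections 3 and 4.
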